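\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{{S^1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\operatorname{Fill}}
\newcommand{\Ja}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title[Stability of the Pu inequality]{Sharp stability of the Pu inequality and isoperimetric inequalities in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Creutz showed that a metric on the circle which lies below the angular metric and differs from it has filling area less than~$2\pi$. We prove a quantitative version with the optimal exponent. For the Holmes-Thompson filling area of curves in Banach spaces we also find the optimal constant. Furthermore we show that the largest Holmes-Thompson isoperimetric constant of an $n$-dimensional normed space lies between $(1-\frac1n)\frac1{2\pi}$ and $(1-\frac3{4n})\frac1{2\pi}$. The first value is the sharp bound for subspaces of~$L^1$, for~$\ell^n_\infty$, and for centrally symmetric curves in spaces of odd dimension.
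\end{abstract}
\maketitle

\section{Introduction}
\subsection{Stability of the Pu inequality}
Let $d_\K$ be the angular metric on $\K=\R/2\pi\Z$ and let $d\leq d_\K$ be a pseudometric. The \emph{filling area} $\F(d)$ is the infimum of the areas of those Riemannian metrics~$g$ on the disc whose boundary distance function satisfies $\mathrm{bd}_g\geq d$. Pu's inequality says that $\F(d_\K)=2\pi$, the area of the round hemisphere~$H^2$, see~\cite{Gro83}. Creutz proved in~\cite[Theorem~1.1]{Cre22} that $\F(d)<2\pi$ for every other metric $d\leq d_\K$. His argument gives no estimate for the difference. We bound it in terms of the \emph{defect}
\[
\delta(\phi):=\pi-d(\phi,\phi+\pi),\qquad \eps:=\max_\K\delta .
\]
The number $\eps$ is the uniform distance between $d$ and $d_\K$, see Section~\ref{subsec22}. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

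\begin{Thm}\label{thm1}
Every pseudometric $d\leq d_\K$ satisfies
\[
\F(d)\leq 2\pi-c\int_\K\delta\leq 2\pi-c\,\eps^2 .
\]
The exponent is optimal: every value $\eps\in(0,\pi)$ is taken by a metric with $\F(d)\geq 2\pi-\eps^2/\pi$.
\end{Thm}

Remainder terms in Pu's inequality have also been obtained in~\cite{KN20,KS21}. They are of a different kind and bound from below the area of a metric which is not round. For fillings of arbitrary genus the lower bound $2\pi$ is Gromov's filling area conjecture, see~\cite{CLZ26,Zus26} for recent progress. We only consider discs.

Now let $X$ be a Banach space and $\A$ an area functional, such as the Busemann area or the Holmes-Thompson area~$\A^{ht}$. For a closed Lipschitz curve $\gamma$ in~$X$ let $\F^\A(\gamma)$ be the infimal area of a Lipschitz disc with boundary~$\gamma$. If $\gamma:\K\to X$ is $1$-Lipschitz then $\delta$ and $\eps$ will refer to $d(\phi,\psi)=\|\gamma(\phi)-\gamma(\psi)\|$. Such a curve has $\F^\A(\gamma)\leq2\pi$ by~\cite{Cre20}, and the main result of~\cite{Cre22} is that the inequality is strict if $\eps>0$. We improve this as follows.

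\begin{Thm}\label{thm2}
Let $X$ be a Banach space and $\gamma:\K\to X$ be $1$-Lipschitz.
\begin{enumerate}
\item One has
\[
\F^{ht}(\gamma)\leq 2\pi-\frac{\eps^2}{\pi}.
\]
For every $\eps\in[0,\pi]$ equality is attained, both in $L^1$ and in $\ell^\infty$.
\item For every area functional $\A$ one has
\[
\F^\A(\gamma)\leq 2\pi-c\int_\K\delta^2\leq 2\pi-\tfrac23c\,\eps^3 .
\]
\end{enumerate}
\end{Thm}

For $\A\geq\A^{ht}$ the best exponent of $\eps$ in~(2) thus lies between $2$ and~$3$. We do not determine it.

\subsection{Quadratic isoperimetric constants}
Let $C^\A(X)$ be the supremum of $\F^\A(\gamma)/\ell(\gamma)^2$ over all closed Lipschitz curves in~$X$, and let $r_n^\A$ be the supremum of $C^\A(X)$ over all normed spaces of dimension $n\geq2$. Every normed plane has $C^{ht}(X)=\frac1{4\pi}$, see~\cite{HT79}. For $\A\geq \A^{ht}$ it is shown in~\cite{Cre22} that
\[
\Big(1-\frac2n\Big)\frac1{2\pi}\leq r_n^\A<\frac1{2\pi}.
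\]
The upper bound comes from a compactness argument, and explicit values for $n\geq3$ are left open there. We make the upper bound effective, and for the Holmes-Thompson area we find the rate of convergence.

\begin{Thm}\label{thm3}
For every $n\geq2$,
\[
\Big(1-\frac1n\Big)\frac1{2\pi}\leq r_n^{ht}\leq\Big(1-\frac3{4n}\Big)\frac1{2\pi}.
\]
Furthermore $r_n^\A\leq\frac1{2\pi}-\frac c{n^2}$ for every area functional~$\A$.
\end{Thm}

In three situations we obtain the sharp constant. Call $\gamma$ \emph{symmetric} if $\gamma(\phi+\pi)=-\gamma(\phi)$ for all~$\phi$.

\begin{Thm}\label{thm4}
Let $\gamma$ be a closed Lipschitz curve in a normed space $X$ of dimension $n\geq2$. Then
\begin{equation}\label{eq:sharp}
\F^{ht}(\gamma)\leq\Big(1-\frac1n\Big)\frac{\ell(\gamma)^2}{2\pi}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $X$ is linearly isometric to a subspace of $L^1$,
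\item $X=\ell^n_\infty$,
\item $n$ is odd and $\gamma$ is symmetric.
\end{enumerate}
Equality holds for a symmetric $2n$-gon in $\ell^n_1$ and for one in $\ell^n_\infty$. In particular
\[
C^{ht}(\ell^n_1)=C^{ht}(\ell^n_\infty)=\frac{n-1}{2\pi n}.
\]
\end{Thm}

Every normed plane embeds into $L^1$, so case~(1) contains the planar isoperimetric inequality. We conjecture that~\eqref{eq:sharp} holds for all $X$ and~$\gamma$, that is $r_n^{ht}=\frac{n-1}{2\pi n}$, but we have not been able to prove this.

The new content of Theorems~\ref{thm3} and~\ref{thm4} is in the upper bounds. The lower bounds are short consequences of Ivanov's Finsler version of the Pu inequality. The value $2\pi(1-\frac1n)$ is implicit in his proof, \cite[Section~4]{Iva11}, and has a discrete counterpart in the work of Cossarini,~\cite{Cos20}. The same polygon in $\ell^n_\infty$ is studied for the mass* area in~\cite{Zus26}.

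\subsection{Outline of proof and byproducts}
Theorem~\ref{thm2}(1) comes from a cone with a suitable tip. Cones are too large for general area functionals, and there we perturb the hemisphere instead. The starting point is an observation from~\cite{Cre22}. Seen from a nearby point, an arc on which $\delta$ is positive subtends an obtuse angle, and an ellipse can be improved as soon as there is room in so many directions. For Theorem~\ref{thm1} it suffices to change the round metric near such points. In a Banach space the perturbation must be carried along the geodesics which leave the arc and undone far from the boundary. This costs one power of~$\delta$.

The bound on $r_n^\A$ then follows from the next lemma. It quantifies the fact, proved in~\cite{Cre22}, that $\K$ does not embed isometrically into a finite dimensional normed space.

\begin{Lem}\label{lem:rank}
If $X$ has dimension $n$ and $\gamma:\K\to X$ is $1$-Lipschitz then $\int_\K\delta\geq\frac4{n+1}$.
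\end{Lem}

To get the order $\frac1n$ we return to cones. Minkowski's existence theorem turns the edges of a polygonal arc into the facets of a polytope in~$X^*$. The widths of this polytope assign weights to the edges which add up to~$n$. An inequality of Bonnesen type, Proposition~\ref{pro:bonnesen}, shows that each triangle of the cone saves an amount of area inversely proportional to the weight of its edge. For the last two cases of Theorem~\ref{thm4} we take the first variation at an extremal curve, as Almgren did in Euclidean space,~\cite{Alm86}. This produces a short closed curve on the unit sphere of~$X^*$. In the symmetric case Sch\"affer's bound on the girth of spheres,~\cite{Sch70}, applies to it.

\subsection{Organization}
Section~\ref{sec2} collects facts about area, the defect and the hemisphere. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}. In Section~\ref{sec4} we prove Lemma~\ref{lem:rank} and Theorems~\ref{thm3} and~\ref{thm4}, ending with the lower bounds.

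\section{Preliminaries}\label{sec2}
\subsection{Area functionals and homotopies}
We use the conventions of~\cite[Section~2]{Cre22}. A \emph{Jacobian} is a monotone function $\Ja\geq0$ on the seminorms of~$\R^2$ which is $1$ on the Euclidean norm and satisfies $\Ja(s\circ L)=|\det L|\,\Ja(s)$ for linear maps~$L$. The corresponding area $\A(f)$ of a Lipschitz map is the integral of $\Ja$ applied to the metric differential of~$f$. The Holmes-Thompson Jacobian is the area of the dual unit ball divided by~$\pi$. So
\begin{equation}\label{eq:jac}
\Ja^{ht}(s)\leq\tfrac4\pi\, s(e_1)\,s(e_2).
\end{equation}
For $y,v\in X$ we set
\[
[y,v]:=\tfrac14\operatorname{area}\{(\Lambda(y),\Lambda(v)):\Lambda\in X^*,\ \|\Lambda\|\leq1\}.
\]
By the Hahn-Banach theorem the parallelogram spanned by $y$ and $v$ has Holmes-Thompson area $\frac4\pi[y,v]$.

Filling areas do not depend on the parametrization, and those of two curves differ by at most the area of any Lipschitz homotopy between them, see~\cite[Section~2.3]{Cre22}. Write $|\gamma'|$ for the speed of~$\gamma$. Applying~\eqref{eq:jac} to the linear homotopy gives
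\begin{equation}\label{eq:hom}
|\F^{ht}(\gamma_0)-\F^{ht}(\gamma_1)|\leq\frac4\pi\int\|\gamma_0-\gamma_1\|\cdot\max\{|\gamma_0'|,|\gamma_1'|\}.
\end{equation}
In the same way the cone $f(r,\phi)=o+r(\gamma(\phi)-o)$ over a curve or an arc satisfies
\begin{equation}\label{eq:cone}
\A^{ht}(f)\leq\frac2\pi\int\|\gamma-o\|\cdot|\gamma'| .
\end{equation}
All our lower bounds rest on the following result. For this formulation see~\cite[Section~1.4]{Cre22}.

\begin{Thm}[Ivanov, \cite{Iva11,Iva09}]\label{thm:ivanov}
If $\gamma$ is an isometric embedding of $(\K,d_\K)$ into a Banach space then $\F^{ht}(\gamma)\geq2\pi$.
\end{Thm}

\subsection{The defect}\label{subsec22}
Let $d\leq d_\K$ be a pseudometric. The triangle inequality gives $d_\K(x,y)-d(x,y)\leq\delta(x)$, so $\eps=\max(d_\K-d)$. It also gives
\begin{equation}\label{eq:defect}
d(x,y)\leq\pi-\delta(\phi)+d_\K(x,\phi)+d_\K(y,\phi+\pi).
\end{equation}
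Hence the $\pi$-periodic function $\delta$ is $2$-Lipschitz, and therefore
\[
\int_\K\delta\geq\eps^2,\qquad\int_\K\delta^2\geq\tfrac23\eps^3 .
\]
This accounts for the second inequalities in Theorems~\ref{thm1} and~\ref{thm2}(2).

\begin{Lem}\label{lem:cover}
Let $\eps>0$ and $0<\kappa\leq\frac1{100}$. There are finitely many $\phi_j\in\K$ with $a_j:=\kappa\,\delta(\phi_j)>0$ for which the following holds. Set $\lambda I_j:=[\phi_j-\lambda a_j,\phi_j+\lambda a_j]$ and $I_j:=1I_j$. Then all the arcs $3I_j$ and $3I_j+\pi$ are pairwise disjoint, and
\[
\int_\K\delta^q\leq C\kappa^{-q}\sum_ja_j^{q+1}\qquad\text{for }q=1,2.
\]
\end{Lem}
\begin{proof}
The Vitali covering lemma in $\R/\pi\Z$ gives a countable disjoint family of arcs $3I_j$ such that the arcs $15I_j$ cover $\{\delta>0\}$. On $15I_j$ we have $\delta\leq2\delta(\phi_j)$. Keep a finite subfamily which carries half of each of the two sums.
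\end{proof}

\subsection{The hemisphere}
We identify $\K$ with the boundary of~$H^2$ and write interior points as $p=(k\cos b,k\sin b,z)$ with $k\geq0$ and $z>0$. Let $(r_\psi,\xi_\psi)$ be polar coordinates centred at $\psi\in\K$. So $r_\psi$ is the distance to~$\psi$, and $\xi_\psi\in(0,\pi)$ is the angle to the positive direction of~$\K$. Then
\begin{equation}\label{eq:polar}
\begin{aligned}
\cos r_\psi&=k\cos(\psi-b),&\quad z&=\sin r_\psi\sin\xi_\psi,\\
\partial_\psi r_\psi&=-\cos\xi_\psi,&\quad \partial_\psi\xi_\psi&=\sin\xi_\psi\cot r_\psi .
\end{aligned}
\end{equation}
Let $v_\psi$ be the gradient of $r_\psi$ at~$p$. Every unit vector at~$p$ equals $\pm v_\phi$ for some $\phi$ with $r_\phi(p)\leq\frac\pi2$. The law of sines and the derivative of the law of cosines give
\begin{equation}\label{eq:angle}
|v_\phi\wedge v_\psi|=\frac{\sin\xi_\psi\,|\sin(\psi-\phi)|}{\sin r_\phi},\qquad
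\partial_\psi\langle v_\phi,v_\psi\rangle=-\frac{z^2\sin(\psi-\phi)}{\sin r_\phi\sin^3r_\psi}.
\end{equation}

\begin{Lem}\label{lem:ball}
There are $\rho,a_0\in(0,\frac1{10})$ with the following property. Let $0<a\leq a_0$ and $I=[\phi_0-a,\phi_0+a]$. Let $B$ be the closed ball of radius $\rho a$ around the point with $(r_{\phi_0},\xi_{\phi_0})=(\frac a2,\frac\pi2)$. Then on $B$:
\begin{enumerate}
\item $|\langle v_\phi,v_{\phi_0}\rangle|\leq\frac12$ unless $\phi$ lies in the interior of $I$ or of $I+\pi$,
\item $\frac a3\leq r_\phi\leq\frac{3a}2$ and $\sin\xi_\phi\geq\frac13$ for $\phi\in I$.
\end{enumerate}
\end{Lem}
\begin{proof}
By~\eqref{eq:angle} and $v_{\phi+\pi}=-v_\phi$ it suffices to check~(1) at the endpoints of~$I$. Rescale by $\frac1a$ and let $a,\rho\to0$. In the limit $I$ becomes $[-1,1]\times\{0\}$ and $B$ becomes the point $(0,\frac12)$ of the Euclidean half plane. There the scalar product is $\frac1{\sqrt5}<\frac12$, the distances lie in $[\frac12,\frac{\sqrt5}2]$ and the sines are at least $\frac1{\sqrt5}>\frac13$.
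\end{proof}

From now on we fix $\kappa:=\min\{\frac1{100},\frac{a_0}\pi\}$. Given a pseudometric with $\eps>0$, we take $\phi_j,a_j,I_j$ from Lemma~\ref{lem:cover} and the corresponding balls $B_j$ from Lemma~\ref{lem:ball}. These balls are pairwise disjoint.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}
\subsection{The Holmes-Thompson area}\label{subsec31}
\begin{proof}[Proof of Theorem~\ref{thm2}(1)]
We may assume $\delta(0)=\eps$. By~\eqref{eq:defect},
\[
d(0,\pi+s)\leq\min\{\pi-|s|,\ \pi-\eps+|s|\}\qquad\text{for }|s|\leq\pi .
\]
The integral of the right hand side is $\pi^2-\frac{\eps^2}2$. So the inequality follows from~\eqref{eq:cone} with $o=\gamma(0)$.

For the equality we start from the isometric embedding $\gamma_0:\K\to L^1([0,\pi])$ given by
\begin{equation}\label{eq:circle}
\gamma_0(\phi)=\mathbf 1_{[0,\phi]}-\tfrac12,\qquad\gamma_0(\phi+\pi)=-\gamma_0(\phi)\qquad(0\leq\phi\leq\pi).
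\end{equation}
Let $0\leq a\leq\frac\pi2$ and define $f(s,t):=\gamma_0(-s)+\gamma_0(t)-\gamma_0(0)$ on $[0,a]^2$. Two sides of this square parametrize the arc $\gamma_0([-a,a])$. Replacing them by the other two sides gives a $1$-Lipschitz curve $\gamma$ with $\gamma(0)=f(a,a)$. Then $\|\gamma(0)-\gamma(\pi)\|=\pi-2a$, so $\eps\geq2a$. By~\eqref{eq:jac} and Theorem~\ref{thm:ivanov},
\[
\F^{ht}(\gamma)\geq\F^{ht}(\gamma_0)-\A^{ht}(f)\geq2\pi-\frac{(2a)^2}\pi .
\]
In view of the upper bound this forces $\eps=2a$ and equality. The same argument applies after a linear isometric embedding of $L^1$ into~$\ell^\infty$.
\end{proof}

\subsection{Riemannian fillings}
\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume $\eps>0$. On $B_j$ let $(v_1,v_2)$ be the components of a tangent vector $v$ in an orthonormal frame with first vector~$v_{\phi_j}$. Choose a smooth function $s$ with values in $[0,\frac13]$ which is supported in the interior of $B_j$ and equals $\frac13$ on the concentric ball of half the radius. Put
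\[
g(v,v):=\frac{v_1^2}{1+3s}+\frac{v_2^2}{1-s}\quad\text{on }B_j,
\]
and let $g$ be the round metric outside these balls. The area element is multiplied by $(1+2s-3s^2)^{-1/2}$. This factor is at most $1$ and equals $\frac{\sqrt3}2$ for $s=\frac13$. By Lemma~\ref{lem:cover},
\[
\operatorname{Area}(g)\leq2\pi-c\sum_ja_j^2\leq2\pi-c\int_\K\delta .
\]

We check that $\mathrm{bd}_g(x,y)\geq d(x,y)$. On $B_j$ we have
\[
|\mathrm dr_\phi|_g^2=1+s\,(4\langle v_\phi,v_{\phi_j}\rangle^2-1).
\]
By Lemma~\ref{lem:ball} this is at most $1$ unless $\phi$ is an interior point of $I_j$ or $I_j+\pi$. If $x$ lies in none of these arcs then $r_x$ is $1$-Lipschitz for~$g$, and $\mathrm{bd}_g(x,y)\geq d_\K(x,y)$. So let $x\in J$, where $J$ is $I_j$ or $I_j+\pi$. If $y\notin J+\pi$ then one of the endpoints $\phi$ of $J$ satisfies $r_\phi(y)-r_\phi(x)=d_\K(x,y)$. As $r_\phi$ is $1$-Lipschitz for~$g$, we conclude as before. Finally let $y\in J+\pi$. Since $|\mathrm dr_x|_g\leq1$ outside $B_j$, and $r_x$ varies by less than $a_j$ on~$B_j$,
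\[
\mathrm{bd}_g(x,y)\geq d_\K(x,y)-a_j\geq\pi-3a_j\geq\pi-\delta(\phi_j)+2a_j\geq d(x,y).
\]
The last step is~\eqref{eq:defect}.

For optimality take the curve $\gamma$ in $\ell^\infty$ from Section~\ref{subsec31}. It is injective if $\eps<\pi$ and hence induces a metric~$d$. If $\mathrm{bd}_g\geq d$ then $\gamma$ extends, coordinate by coordinate, to a $1$-Lipschitz map $(D^2,g)\to\ell^\infty$. So $\operatorname{Area}(g)\geq\F^{ht}(\gamma)=2\pi-\eps^2/\pi$.
\end{proof}

\subsection{The majorization map}
Let $\gamma:\K\to X$ be $1$-Lipschitz. For $p\in H^2\setminus\K$ let $\mu_p$ be the probability measure on $\K$ with density
\[
\tfrac12\big(\partial_\psi^2r_\psi(p)\big)^++\frac{1-k}{2\pi}.
\]
By~\cite{Cre20}, see also~\cite[Section~3]{Cre22}, the formula $m(p):=\int\gamma\dd\mu_p$ defines a $1$-Lipschitz extension $m:H^2\to X$ of~$\gamma$. We need its differential. Let $T:L^1(\K)\to X$ be the bounded linear operator with $T\mathbf 1_{[x,y]}=\gamma(y)-\gamma(x)$. It vanishes on constants, and $\Lambda(Th)=\int h\cdot(\Lambda\circ\gamma)'$ for $\Lambda\in X^*$. Set $\sigma_\phi(\psi):=\sgn\sin(\psi-\phi)$.

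\begin{Lem}\label{lem:diff}
Let $0<k<1$ and $r_\phi(p)\leq\frac\pi2$. Then $m$ is differentiable at $p$ and $\mathrm d_pm(v_\phi)=T(\sigma_\phi\,\omega)$, where $\omega\geq0$ and $\int\omega=1$. Furthermore:
\begin{enumerate}
\item If $r_\psi(p)\leq\frac\pi6$ then $d_\K(\phi,\psi)\leq\frac{2\pi}3$ and
$\displaystyle\omega(\psi)\geq\frac{\sin\xi_\psi}{10\sin r_\psi}\,|v_\phi\wedge v_\psi|$.
\item If $r_\phi(p)\leq\frac\pi6$ then $\omega(\psi)\geq\frac{z^2}{10}|\sin(\psi-\phi)|$ for all~$\psi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\theta=\psi-b\in[-\frac\pi2,\frac{3\pi}2]$ and $\theta_0=\phi-b\in[-\frac\pi2,\frac\pi2]$. By~\eqref{eq:polar} a primitive of the density of $\mu_p$ is
\[
F_p(\psi)=\frac{(1-k)\theta}{2\pi}+\frac12\cdot
\begin{cases}\partial_\psi r_\psi(p),&\theta\leq\frac\pi2,\\ k,&\theta\geq\frac\pi2,\end{cases}
\]
continued by $F_p(\psi+2\pi)=F_p(\psi)+1$. Integration by parts gives $m(q)-m(p)=T(F_p-F_q)$. The function $F$ is locally Lipschitz, and it is differentiable in $p$ unless $\cos\theta=0$. By dominated convergence $m$ is differentiable at~$p$, and $\mathrm d_pm(v_\phi)=TW$ whenever $W$ differs from $-\mathrm d_pF(v_\phi)$ by a constant.

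Put $M:=\frac{z^2}{2\sin r_\phi}$ and $s:=\theta-\theta_0$. From $\mathrm dz(v_\phi)=z\cot r_\phi$ we get $\mathrm dk(v_\phi)=-2M\cos\theta_0$. By~\eqref{eq:angle} we may therefore take
\[
W(\psi)=M\cdot\begin{cases}
\dfrac{\sin s}{\sin^3r_\psi}-\dfrac s\pi\cos\theta_0,&\theta\leq\frac\pi2,\\[2ex]
\Big(1-\dfrac s\pi\Big)\cos\theta_0,&\theta\geq\frac\pi2.
\end{cases}
\]
For $\theta=\pm\frac\pi2$ we have $|\sin s|=\cos\theta_0$ and $|s|\leq\pi$. So concavity of the sine on $[0,\pi]$ gives $|\sin s|\geq\frac{|s|}\pi\cos\theta_0$ for all $|\theta|\leq\frac\pi2$. It follows that $\omega:=\sigma_\phi W\geq0$ on all of~$\K$. Moreover $W(\psi)-W(\psi+\pi)=-\frac12\partial_\psi\langle v_\phi,v_\psi\rangle$. Integrating this from $\phi$ to $\phi+\pi$ gives $\int\omega=1$.

If $r_\psi\leq\frac\pi6$ then $|\theta|\leq\frac\pi6$, so $|s|\leq\frac{2\pi}3$ and $\frac{|s|}\pi\leq\frac45|\sin s|$. Hence
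\[
\omega(\psi)\geq\frac{M|\sin s|}{5\sin^3r_\psi},
\]
which is~(1). If $r_\phi\leq\frac\pi6$ then $|\theta_0|\leq\frac\pi6$, and the same estimate holds for all $\theta\leq\frac\pi2$. For $\theta\geq\frac\pi2$ the formula for $W$ gives $\omega\geq\frac M5|\sin s|$. This proves~(2).
\end{proof}

\subsection{General area functionals}
Assume $\eps>0$. We fix smooth functions $\zeta,\beta,\chi_1,\chi_2$ with values in $[0,1]$ such that
\begin{itemize}
\item $\zeta=1$ on $[-1,1]$ and $\zeta=0$ outside $[-2,2]$,
\item $\beta(\xi)=1$ if $\sin\xi\geq\frac13$ and $\beta(\xi)=0$ if $\sin\xi\leq\frac14$,
\item $\chi_1$ is nondecreasing, $\chi_1=0$ on $[0,\frac14]$, $\chi_1=1$ on $[2,\infty)$ and $\chi_1'\geq\frac12$ on $[\frac13,\frac32]$,
\item $\chi_2=1$ on $[0,\frac14]$ and $\chi_2=0$ on $[\frac12,\infty)$.
\end{itemize}
Let $\eta>0$ be a small absolute constant. The constants $c$ and $C$ will not depend on $\eta$ until it is fixed at the end of the proof. Define
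\[
u(r,\xi,\psi):=\eta\sum_ja_j^2\,\zeta\Big(\frac{\psi-\phi_j}{a_j}\Big)\,\beta(\xi)\,\chi_1\Big(\frac r{a_j}\Big)\,\chi_2(r)
\]
and
\[
U(p,\psi):=u(r_\psi(p),\xi_\psi(p),\psi),\qquad f(p):=m(p)+\tfrac12T\big(\partial_\psi U(p,\cdot)\big).
\]
The function $U$ is smooth and vanishes for $p$ near~$\K$. So $f$ is a Lipschitz extension of~$\gamma$.

\begin{Pro}\label{pro:perturb}
Let $\eta$ be small enough, $0<k<1$ and $r_\phi(p)\leq\frac\pi2$. Set $u':=(\partial_ru)(r_\phi(p),\xi_\phi(p),\phi)$. Then
\[
\|\mathrm d_pf(v_\phi)\|\leq1-(u')^++E(p),\qquad\text{where}\quad
E:=C\eta^2\sum_j\frac{a_j^4}{a_j^2+r_{\phi_j}^2}.
\]
\end{Pro}
\begin{proof}
Let $G(\psi)$ be the derivative of $U(\cdot,\psi)$ at $p$ in direction $v_\phi$, and let $h:=\frac12G'$. Then $\mathrm d_pf(v_\phi)=T(\sigma_\phi\omega+h)$ and
\[
\int\sigma_\phi h=G(\phi+\pi)-G(\phi)=-u'.
\]
Let $\Lambda\in X^*$ with $\|\Lambda\|\leq1$ and put $D:=1-\sigma_\phi\cdot(\Lambda\circ\gamma)'$. Then
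\begin{equation}\label{eq:D}
0\leq D\leq2,\qquad\int D=2\pi-2\Lambda(\gamma(\phi+\pi)-\gamma(\phi))\geq2\delta(\phi),
\end{equation}
and
\begin{equation}\label{eq:main}
\Lambda(\mathrm d_pf(v_\phi))=\int(1-D)(\omega+\sigma_\phi h)
\leq1-u'-\frac12\int D\omega+2\int\Big(|h|-\frac\omega2\Big)^+ .
\end{equation}

Call $\psi$ \emph{bad} if $|h(\psi)|>\frac12\omega(\psi)$. A bad $\psi$ lies in some $2I_j$. With $a:=a_j$ and $r:=r_\psi(p)$ it satisfies $\frac a4\leq r\leq\frac12$ and $\sin\xi_\psi\geq\frac14$. Put $s:=d_\K(\phi,\psi)$ and $\tau:=|v_\phi\wedge v_\psi|$. Lemma~\ref{lem:diff}(1), \eqref{eq:angle} and $r_\phi\leq r+s$ give
\[
\omega(\psi)\geq\frac\tau{40r},\qquad\tau\geq\frac{cs}{r+s}.
\]
By~\eqref{eq:polar} we have $\partial_\psi U=V(r_\psi,\xi_\psi,\psi)$ with
\[
V:=\partial_\psi u-\cos\xi\,\partial_ru+\sin\xi\cot r\,\partial_\xi u .
\]
Hence $2|h(\psi)|\leq|\partial_rV|+\tau|\partial_\xi V|/\sin r$. Since $r\geq\frac a4$, and $\partial_ru=0$ for $2a\leq r\leq\frac14$, the definition of $u$ gives
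\[
|\partial_\xi V|\leq C\eta a,\qquad
|\partial_rV|\leq\begin{cases}C\eta a^2/r^2,&r\leq\frac14,\\ C\eta a,&r>\frac14.\end{cases}
\]
For small $\eta$ we obtain
\[
0<|h(\psi)|-\frac{\omega(\psi)}2\leq|\partial_rV|-\frac{cs}{r(r+s)}.
\]
As $r|\partial_rV|\leq C\eta$, this forces $s\leq Cr^2|\partial_rV|$. So $s\leq C\eta a^2$ if $r\leq\frac14$, and $s\leq C\eta a$ if $r>\frac14$. In both cases $s\leq\frac a8$ for small~$\eta$. Thus $\phi\in3I_j$, and $j$ is the same for all bad points. Also $a^2+r_{\phi_j}^2\leq Cr^2$. Therefore the bad points with $r\leq\frac14$ contribute at most $E(p)$ to~\eqref{eq:main}, and those with $r>\frac14$ at most $C\eta^2a^2$.

If $u'\geq0$ and there is no bad point with $r>\frac14$, we are done. Otherwise there are $j$ and $\psi\in2I_j$ such that, with $a=a_j$,
\[
d_\K(\phi,\psi)\leq\tfrac a8,\qquad\tfrac14\leq r_\psi\leq\tfrac12,\qquad\sin\xi_\psi\geq\tfrac14 .
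\]
Indeed, if $u'<0$ we can take $\psi=\phi$. It follows that $z\geq c$, $r_\phi\leq\frac\pi6$ and $\delta(\phi)\geq\delta(\phi_j)-6a\geq a$. By~\eqref{eq:D} the integral of $D$ over the points at distance at least $\frac a8$ from $\{\phi,\phi+\pi\}$ is at least~$a$. So Lemma~\ref{lem:diff}(2) gives $\int D\omega\geq ca^2$. For small $\eta$ this term absorbs both $C\eta^2a^2$ and the negative part of~$u'$, which is at most $C\eta a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(2)]
If $\eps=0$ we use the filling~$m$. Otherwise we estimate $\A(f)$. For small $\eta$ we have $E\leq C\eta^2\sum a_j^2\leq1$, and
\[
\int_{H^2}E\leq C\eta^2\sum_ja_j^4\log\frac1{a_j}\leq C\eta^2\sum_ja_j^3 .
\]
Consider the seminorm $N(v):=\|\mathrm d_pf(v)\|/(1+E(p))$. Proposition~\ref{pro:perturb} gives $N\leq|\cdot|$, so $\Ja(N)\leq1$ almost everywhere.

Now let $p\in B_j$ and $s:=\eta a_j/12$. Let $v=(v_1,v_2)$ be a unit vector, written in an orthonormal frame with first vector~$v_{\phi_j}$. If $v_1^2>\frac14$ then by Lemma~\ref{lem:ball} we have $v=\pm v_\phi$ for some $\phi\in I_j$, and $u'\geq\eta a_j/2$. Hence $N(v)\leq1-3s$. It follows that for all unit vectors
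\[
N(v)^2\leq1+s(1-4v_1^2)=(1-3s)v_1^2+(1+s)v_2^2 .
\]
So $\Ja(N)\leq\sqrt{(1-3s)(1+s)}\leq1-s$ on~$B_j$. Altogether
\[
\A(f)=\int_{H^2}(1+E)^2\,\Ja(N)\leq2\pi+(C\eta^2-c\eta)\sum_ja_j^3 .
\]
Fix $\eta$ so small that the bracket is negative and apply Lemma~\ref{lem:cover}.
\end{proof}

\section{Quadratic isoperimetric constants}\label{sec4}
In this section $X$ is a normed space of dimension $n\geq2$.

\subsection{The defect in finite dimensions}
\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Choose functionals $\Lambda_\phi$ of norm at most one, measurably in~$\phi$, such that $\Lambda_\phi(\gamma(\phi+\pi)-\gamma(\phi))=\pi-\delta(\phi)$. The kernel $G(\phi,\psi):=\Lambda_\phi(\gamma'(\psi))$ has rank at most~$n$. As in~\eqref{eq:D},
\[
\iint|\sigma_\phi(\psi)-G(\phi,\psi)|^2\leq2\iint\big(1-\sigma_\phi(\psi)G(\phi,\psi)\big)=4\int_\K\delta .
\]
The convolution operator with kernel $\sigma_\phi(\psi)$ has the singular values $4/|k|$, where $k$ runs through the odd integers. The $j$-th largest of them is at least $4/j$. So its squared Hilbert-Schmidt distance to the operators of rank at most $n$ is at least $\sum_{j>n}16/j^2\geq16/(n+1)$.
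\end{proof}

By the Cauchy-Schwarz inequality $\int\delta^2\geq c/n^2$. Applying Theorem~\ref{thm2}(2) to unit speed curves of length $2\pi$ proves the bound on $r_n^\A$ in Theorem~\ref{thm3}.

\subsection{An inequality of Bonnesen type}
\begin{Pro}\label{pro:bonnesen}
Let $u_1,\dots,u_N$ be nonzero vectors which span $X$, and let $\lambda:=\sum\|u_i\|$. There is a norm $w$ on $X$ with $\sum w(u_i)=n$ such that
\begin{equation}\label{eq:bonnesen}
[y,v]\leq\lambda\|v\|-\theta\,\frac{\|v\|^2}{w(v)}
\end{equation}
for all $v\neq0$ and all $y=\sum c_iu_i$ with $|c_i|\leq1$. Here $\theta=\frac34$ in general, and $\theta=1$ if $X$ is linearly isometric to a subspace of~$L^1$.
\end{Pro}
\begin{proof}
Fix an auxiliary Euclidean structure. By Minkowski's existence and uniqueness theorem, see~\cite[Chapter~8]{Sch14}, there is a polytope $K=-K$ in $X^*$ with surface area measure $\sum|u_i|(\delta_{u_i/|u_i|}+\delta_{-u_i/|u_i|})$, a sum of Dirac masses. Let $\nu:\partial K\to X$ be its outer unit normal and $\mu$ one half of the surface measure on~$\partial K$. Then
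\begin{equation}\label{eq:mink}
\int\Psi(\nu)\dd\mu=\sum_i\Psi(u_i)
\end{equation}
for every even, positively homogeneous function $\Psi$ on~$X$. Let $h_K$ be the support function and set $w:=2h_K/\vol K$. Since $2\int h_K(\nu)\dd\mu=n\vol K$, we have $\sum w(u_i)=n$.

We may assume $\|v\|=1$. Let $t$ be the linear function $\Lambda\mapsto\Lambda(v)/h_K(v)$, which maps $K$ onto $[-1,1]$. The divergence theorem gives
\begin{equation}\label{eq:div}
\int t\,\xi(\nu)\dd\mu=\frac{\xi(v)}{w(v)}\qquad\text{for }\xi\in X^*.
\end{equation}
Next let $0\neq\alpha\in X^*$ with $\alpha(v)=0$. Then $t$ factors through the projection $K'$ of $K$ along~$\alpha$. Up to null sets, both $\{\alpha(\nu)>0\}$ and $\{\alpha(\nu)<0\}$ project bijectively onto~$K'$, with Jacobian $|\alpha(\nu)|/|\alpha|$. As $K'$ is convex and symmetric, the volume of its section at level $t$ is an even function which is nonincreasing in~$|t|$, by Brunn's theorem. So for bounded Borel functions $g$ and $s\in[0,1]$,
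\begin{equation}\label{eq:brunn}
\int g(t)\,\alpha(\nu)\dd\mu=0,\qquad\int_{\{|t|\leq s\}}|\alpha(\nu)|\dd\mu\geq s\int|\alpha(\nu)|\dd\mu .
\end{equation}
Integrating the inequality over $s$ gives
\begin{equation}\label{eq:half}
\int\big(\tfrac12-|t|\big)|\alpha(\nu)|\dd\mu\geq0 .
\end{equation}

\emph{The general case.} The function $F(s):=\max\{\Lambda(y):\|\Lambda\|\leq1,\ \Lambda(v)=s\}$ is concave on $[-1,1]$, and $[y,v]=\frac12\int_{-1}^1F$. Jensen's inequality on the three intervals cut out by $\pm\frac12$ gives functionals $\Lambda_-,\Lambda_0,\Lambda_+$ of norm at most one with $\Lambda_\pm(v)=\pm\frac34$, $\Lambda_0(v)=0$ and
\[
[y,v]\leq\Lambda(y),\qquad\text{where }\Lambda:=\tfrac14(\Lambda_-+2\Lambda_0+\Lambda_+).
\]
Put $\alpha:=\frac12(\Lambda_++\Lambda_-)-\Lambda_0$ and $\xi:=\frac12(\Lambda_+-\Lambda_-)$. Then $\alpha(v)=0$ and $\xi(v)=\frac34$. For $s\in[0,1]$ we have $s\Lambda_\pm+(1-s)\Lambda_0=\Lambda+(s-\frac12)\alpha\pm s\xi$, and hence
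\[
\|\nu\|\geq\big|\Lambda(\nu)+(s-\tfrac12)\alpha(\nu)\big|+s|\xi(\nu)| .
\]
At points where $|t|\geq\frac12$ take $s=|t|$. Elsewhere choose $s\in\{|t|,1-|t|\}$ such that $\Lambda(\nu)$ and $(s-\frac12)\alpha(\nu)$ do not have opposite signs. In both cases
\[
\|\nu\|\geq|\Lambda(\nu)|+\big(\tfrac12-|t|\big)|\alpha(\nu)|+t\,\xi(\nu).
\]
We integrate and use~\eqref{eq:mink}, \eqref{eq:div} and~\eqref{eq:half}. This gives
\[
\lambda\geq\sum_i|\Lambda(u_i)|+\frac3{4w(v)}\geq[y,v]+\frac3{4w(v)}.
\]

\emph{Subspaces of $L^1$.} The norm of $X$ is a limit of finite sums of absolute values of functionals which do not vanish on~$v$. Both sides of~\eqref{eq:bonnesen} are continuous in the norm, and $w$ does not depend on it. So we may assume that the norm is such a sum, again with $\|v\|=1$. After normalizing and ordering the functionals,
\[
\|x\|=\frac12\int_{-1}^1|\xi_s(x)|\dd s\qquad\text{for all }x\in X,
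\]
where $s\mapsto\xi_s\in X^*$ is a step function, $\xi_s(v)=1$, and $\xi_s(y)$ is nondecreasing in~$s$. Put $\alpha_s:=\xi_s-\xi_{-s}$. The set in the definition of $[y,v]$ is a zonogon, and the formula for its area yields
\[
[y,v]=\frac18\int_{-1}^1\int_{-1}^1|\xi_s(y)-\xi_{s'}(y)|\dd s\dd s'=\frac12\int_0^1s\,\alpha_s(y)\dd s .
\]
For $s\in[0,1]$ let $g_s(t):=\sgn(t)\mathbf 1_{\{|t|>s\}}$. On $\partial K$ we have
\[
|\xi_s(\nu)|+|\xi_{-s}(\nu)|\geq\mathbf 1_{\{|t|\leq s\}}|\alpha_s(\nu)|+g_s(t)\,(\xi_s+\xi_{-s})(\nu).
\]
Both $\alpha_s$ and $\xi_s+\xi_{-s}-2\xi_0$ vanish on~$v$. So~\eqref{eq:mink} and~\eqref{eq:brunn} give
\[
\sum_i\big(|\xi_s(u_i)|+|\xi_{-s}(u_i)|\big)\geq s\,\alpha_s(y)+2\int g_s(t)\,\xi_0(\nu)\dd\mu .
\]
Integrate over $s\in[0,1]$ and divide by two. As $\int_0^1g_s(t)\dd s=t$, we get $\lambda\geq[y,v]+1/w(v)$ from~\eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(1) and of the upper bound on $r_n^{ht}$]
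By~\eqref{eq:hom} and approximation by inscribed polygons we may assume that $\gamma$ is a polygon. Cut it into two arcs of length $\lambda=\ell(\gamma)/2$. Let $o$ be the midpoint of their common endpoints, and fill $\gamma$ by the cone with tip~$o$.

Let $u_1,\dots,u_N$ be the edge vectors of one of the arcs. The midpoint of the $i$-th edge is $o+\frac12y_i$, where $y_i:=\sum_{j<i}u_j-\sum_{j>i}u_j$. So the triangle over this edge has area $\frac1\pi[y_i,u_i]$. Let $k\leq n$ be the dimension of the span of the~$u_i$. If $k=1$ all these areas vanish. Otherwise Proposition~\ref{pro:bonnesen}, applied in the span, and the Cauchy-Schwarz inequality give
\[
\sum_i[y_i,u_i]\leq\lambda^2-\theta\sum_i\frac{\|u_i\|^2}{w(u_i)}\leq\Big(1-\frac\theta k\Big)\lambda^2\leq\Big(1-\frac\theta n\Big)\lambda^2 .
\]
Adding the contributions of the two arcs gives $\F^{ht}(\gamma)\leq(1-\frac\theta n)\frac{\ell(\gamma)^2}{2\pi}$.
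\end{proof}

\subsection{Extremal curves and their duals}
Consider either the class of all closed Lipschitz curves in $X$ or the class of symmetric ones. Let $Q$ be the supremum of $\F^{ht}(\gamma)/\ell(\gamma)^2$ over this class. We may assume $Q>0$ and set $L:=\frac2{\pi Q}$. Inequality~\eqref{eq:sharp} for the class is then equivalent to
\begin{equation}\label{eq:L}
L\geq\frac{4n}{n-1}.
\end{equation}
A map on $\R/L\Z$ will be called symmetric if it changes sign under the shift by~$\frac L2$.

\begin{Lem}\label{lem:dual}
There are a unit speed curve $\gamma:\R/L\Z\to X$ and a $1$-Lipschitz curve $p:\R/L\Z\to X^*$ such that $\|p\|=1$ everywhere and $p(\gamma')=1$ almost everywhere. For the symmetric class, $p$ is symmetric.
\end{Lem}
\begin{proof}
Take a bounded maximizing sequence of unit speed curves of length~$L$. By the Arzel\`a-Ascoli theorem and~\eqref{eq:hom} a subsequence converges to a $1$-Lipschitz curve $\gamma$ in the class with $\F^{ht}(\gamma)=QL^2$. By the definition of $Q$ it has length~$L$, and hence unit speed.

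Let $Y:\R/L\Z\to X$ be Lipschitz, and symmetric if the class is. By~\eqref{eq:hom}, for $s\searrow0$,
\[
QL^2\leq Q\,\ell(\gamma+sY)^2+\frac{4s}\pi\int\|Y\|+O(s^2).
\]
Let $D_t(x)$ be the one-sided derivative of the norm at $\gamma'(t)$ in direction~$x$. Since $2QL=\frac4\pi$, we obtain
\[
\int D_t(Y'(t))\dd t+\int\|Y(t)\|\dd t\geq0 .
\]
So the continuous sublinear functional $(Y_1,Y_2)\mapsto\int D_t(Y_1)+\int\|Y_2\|$, defined on pairs of (symmetric) integrable maps, is nonnegative on the subspace of pairs $(Y',Y)$. By the Hahn-Banach theorem it dominates a linear functional which vanishes on this subspace. Represent the latter by bounded (symmetric) maps $p,q$ into~$X^*$. Domination means that $p(t)\leq D_t$ and $\|q(t)\|\leq1$ almost everywhere. The first condition gives $\|p\|=p(\gamma')=1$.

Finally $\int p(Y')+q(Y)=0$ for all admissible~$Y$. In the symmetric case this identity holds trivially for $\frac L2$-periodic~$Y$, and hence for all~$Y$. So $p'=q$, and $p$ has a $1$-Lipschitz representative.
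\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(2)]
Here $p=(p_1,\dots,p_n)$ satisfies $\sum|p_i|=1$ and $\sum|p_i'|\leq1$. Differentiating the first relation gives $|p_i'|\leq\sum_{j\neq i}|p_j'|$, so $|p_i'|\leq\frac12$ almost everywhere. Let $[b_i-R_i,b_i+R_i]$ be the range of~$p_i$. It is traversed at least twice. Hence $R:=\sum R_i\leq\frac L4$, and
\[
\int\big(R_i-|p_i-b_i|\big)\geq2\int\big(R_i-|p_i-b_i|\big)|p_i'|\geq4R_i^2 .
\]
Put $b:=(b_1,\dots,b_n)\in X^*$. As $\gamma$ is closed,
\[
L=\int(p-b)(\gamma')\leq\sum_i\int|p_i-b_i|\leq LR-\frac{4R^2}n\leq\frac{L^2}4\Big(1-\frac1n\Big).
\]
The last step holds because $LR-4R^2/n$ is increasing for $R\leq\frac L4$. This proves~\eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(3)]
Now $p$ is a symmetric curve of length at most $L$ on the unit sphere of~$X^*$. So~\eqref{eq:L} is Sch\"affer's bound on the girth, \cite{Sch70}. We include a proof.

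By the Hobby-Rice theorem, \cite{HR65}, any $n$ integrable functions on an interval are orthogonal to some function with values $\pm1$ and at most $n$ sign changes. Apply this to the coordinates of $p'$ on $[0,\frac L2]$. We get $0=t_0<\dots<t_k=\frac L2$ with $k\leq n+1$ and
\[
\sum_{j=0}^{k-1}(-1)^j\big(p(t_{j+1})-p(t_j)\big)=0 .
\]
Since $p(t_k)=-p(t_0)$, the two end terms add up if $k$ is odd and cancel if $k$ is even. In both cases we find an odd number $N\leq n+1$ of points $s_1<\dots<s_N$ in $[0,\frac L2)$ with $\sum(-1)^jp(s_j)=0$. As $n$ is odd, $N\leq n$.

Continue the sequence by $s_{j+N}:=s_j+\frac L2$. Then $(-1)^jp(s_j)$ is $N$-periodic, so any $N$ consecutive terms add up to zero. Therefore
\[
1=\|p(s_j)\|\leq\sum_{i=1}^{(N-1)/2}(s_{j+2i}-s_{j+2i-1}).
\]
Summing over $j=1,\dots,N$ gives $N\leq\frac{N-1}2\cdot\frac L2$, which implies~\eqref{eq:L}.
\end{proof}

\subsection{Lower bounds}
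It remains to prove the equality statement in Theorem~\ref{thm4}, which also gives the lower bound in Theorem~\ref{thm3}. Let $\gamma_0$ be a symmetric isometric embedding of $\K$ into a Banach space, and let $P$ be the polygon with vertices $\gamma_0(j\pi/n)$, $j=1,\dots,2n$. It is symmetric and has length~$2\pi$. Each of the $2n$ arcs of $\gamma_0$ together with its chord bounds the cone over the arc with tip at its initial point. By~\eqref{eq:cone} this cone has area at most $\pi/n^2$. So Theorem~\ref{thm:ivanov} gives
\[
\F^{ht}(P)\geq2\pi-2n\cdot\frac\pi{n^2}=\Big(1-\frac1n\Big)\frac{\ell(P)^2}{2\pi}.
\]
The same bound holds for fillings within any subspace that contains~$P$.

If $\gamma_0$ is the curve~\eqref{eq:circle}, then $P$ lies in the space of functions in $L^1([0,\pi])$ which are constant between consecutive multiples of~$\frac\pi n$. This space is isometric to~$\ell^n_1$. If $\gamma_0(\phi)=d_\K(\phi,\cdot)-\frac\pi2\in C(\K)$, then $P$ lies in the space of functions which are affine between consecutive multiples of $\frac\pi n$ and change sign under the shift by~$\pi$. This space is isometric to~$\ell^n_\infty$. The proofs of Theorems~\ref{thm3} and~\ref{thm4} are complete.

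\end{document}
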